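\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\Cs}{\mathcal{C}_\sigma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pp}{\mathbb{P}_+}
\newcommand{\EW}{W^{\frac14,4}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\es}{\epsilon_*}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

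\begin{document}

\title[Weak solutions of the filamentation equation]{On the weak solutions of the filamentation equation: finite-mass data and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantin, Dritschel and Germain constructed global weak solutions of the filamentation equation for data of finite energy. We construct them for all data of finite mass, and we show that uniqueness fails in the energy space, even for smooth data. In fact, any two states with the same mass are joined by a solution which is $\beta$-H\"older at intermediate times, for any given $\beta<\frac12$. The exponent $\frac12$ is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
The filamentation equation governs a complex function $u(t,x)$, $x\in\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$, all of whose frequencies are positive. It reads
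\begin{equation}\label{eq}\tag{$\star$}
\partial_t u=\partial_x\Cs[u],\qquad
\Cs[u]=\Pp\left[\frac1{4\pi}\int_0^{2\pi}\frac{|u(x)-u(y)|^2(u(x)-u(y))}{1-\cos(x-y)}\dd y-\sigma|u|^2u\right],
\end{equation}
where $\Pp$ projects on positive frequencies. It describes the steepening of shallow waves on a vorticity interface, in the plane if $\sigma=0$ and on the sphere if $\sigma=1$. Smooth solutions conserve the mass, the momentum and the energy
\[
\mathcal M(u)=2\pi\sum_{k\ge1}\frac{|\widehat u_k|^2}{k},\qquad \mathcal P(u)=\int|u|^2,\qquad
\mathcal E_\sigma(u)=\frac1{4\pi^2}\iint\frac{|u(x)-u(y)|^4}{1-\cos(x-y)}\dd x\dd y-\frac{2\sigma}\pi\int|u|^4,
\]
which correspond to the spaces $H^{-\frac12}$, $L^2$ and $\EW$.

If $\sigma=1$, the mode $e^{ix}$ is constant in time and does not act on the others; see \eqref{cubic} below, or \cite{Cacchio}. We subtract it once and for all: \emph{all data and solutions have their spectrum in $\{k>\sigma\}$}.

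\subsection{Known results}
The equation goes back to Dritschel \cite{Dritschel}, and Biello and Hunter \cite{BH} obtained it from the Burgers--Hilbert equation. The form \eqref{eq} is due to Constantin, Dritschel and Germain \cite{CDG}. They showed that strong solutions exist locally in $H^s$ for $s>\frac32$, and that every $u_0\in\EW$ has a global weak solution in $L^\infty\EW$ \cite[Theorem 4.2]{CDG}. They also constructed traveling waves, whose bifurcations were then studied by Cacchi\`o \cite{Cacchio}. To our knowledge, existence for rougher data and uniqueness of weak solutions were both open.

Our method is convex integration, in the form introduced for the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS}. In that setting, convex integration gives existence for rough data \cite{Wiedemann} and the flexible half of Onsager's conjecture \cite{Isett}, the rigid half being in \cite{CET}. For one-dimensional dispersive equations, related schemes give non-unique solutions of very low regularity, in a generalized sense \cite{Christ,GMPR,Peng}. Here we must work at a regularity where one invariant, the mass, is necessarily conserved. The closest precedents are the solutions of ideal magnetohydrodynamics which conserve the magnetic helicity but not the energy \cite{FLS,EPP,GS}.

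\subsection{Plan of the article and results obtained}
Section \ref{sec:structure} introduces a relaxed form of the equation. In Section \ref{sec:rigid}, we show that weak solutions conserve the mass in $L^\infty\EW$ and the momentum in $L^\infty C^\beta$, $\beta>\frac12$, and that weak-strong uniqueness holds if the momentum does not increase.

The main results are Theorems \ref{thm:join}, \ref{thm:global} and \ref{thm:adm} in Section \ref{sec:global}. For any $\frac14<\beta<\frac12$, so that $C^\beta\subset\EW$, they give the following.
\begin{itemize}
\item Any two states of the same finite mass are joined, in any given time, by a weak solution which lies in $C^\beta$ at intermediate times.
\item Every non-zero $u_0\in H^{-\frac12}$ has infinitely many global weak solutions whose energy is locally bounded for $t>0$. Data outside $H^{-\frac12}$ have none.
\item Every non-zero $u_0\in H^s$, $s>\frac32$, has infinitely many global weak solutions in $L^\infty C^\beta$, hence in the class of \cite{CDG}. Thus $\frac12$ is the sharp H\"older exponent both for conservation of momentum and for uniqueness from smooth data.
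\item For some data in $C^\beta$, uniqueness still fails if one imposes conservation of mass and momentum together with the energy inequality.
\end{itemize}
Two limitations should be stated. The endpoint $\beta=\frac12$ is not treated. Also, for a general $u_0\in\EW$, we do not obtain several solutions whose energy stays bounded as $t\to0$.

The construction occupies Sections \ref{sec:qp} to \ref{sec:iter} and Appendix \ref{app}. Each step adds a strong plane wave and eight weak sidebands. The sidebands allow us to prescribe the densities of momentum and mass, and the flux of mass, independently. The main errors then conserve mass locally, and they are cancelled by modulating the intensity of the next wave.

\subsection{Notations}
We write $D=-i\partial_x$, $D_t=-i\partial_t$ and $\Lambda=|D|$, so that $\Lambda e^{ikx}=|k|e^{ikx}$. The Wiener norm is $\|f\|_A=\sum|\widehat f_k|$. Given $d>0$ and $j\in\{1,3,5\}$, we set $\Pi_j=\varphi_j(D/d)$, where $\varphi_j$ is a fixed smooth, real, even function, supported in $(-j,j)$ and equal to $1$ on $[-j+\frac12,j-\frac12]$. The word spectrum always refers to the variable $x$.

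\section{Structure of the equation}\label{sec:structure}

\subsection{The cubic term}
By \cite[Section 2.2]{CDG},
\begin{equation}\label{cubic}
\Cs[u]=\Pp\big[|u|^2Du-u\Lambda|u|^2-\sigma|u|^2u\big]=\sum_{\substack{k+l=m+p\\k,l,m,p>0}}\big(\min(k,l,m,p)-\sigma\big)\widehat u_k\widehat u_l\ol{\widehat u_m}\,e^{ipx}.
\end{equation}
The second equality comes from $k+l-|k-p|-|l-p|=2\min(k,l,m,p)$, which also holds for non-integer frequencies. Thus $\int\Cs[u]\ol f=\Q(u,u,u,f)$, with
\begin{equation}\label{Q}
\Q(f_1,f_2,f_3,f_4)=\sum_{j>\sigma}\int f_1^{\ge j}f_2^{\ge j}\,\ol{f_3^{\ge j}f_4^{\ge j}}\dd x,\qquad f^{\ge j}=\sum_{k\ge j}\widehat f_ke^{ikx}.
\end{equation}
The form $\Q$ is bounded on $(\EW)^4$, by the integral in \eqref{eq} and H\"older's inequality. By the theorem of M.~Riesz,
\begin{equation}\label{L3}
|\Q(f_1,f_2,f_3,e^{ipx})|\lesssim p\,\|f_1\|_{L^3}\|f_2\|_{L^3}\|f_3\|_{L^3}.
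\end{equation}

\begin{definition}
A weak solution on an interval $I$ is a function $u\in L^3_{\rm loc}(I\times\mathbb T)$ whose Fourier coefficients are locally absolutely continuous on $I$ and satisfy $2\pi\frac{d}{dt}\widehat u_p=ip\,\Q(u,u,u,e^{ipx})$.
\end{definition}

In other words, \eqref{eq} holds in the sense of distributions. In $L^\infty\EW$, this is the notion used in \cite{CDG}.

\subsection{The relaxed equation}
A function $u$ acts on higher frequencies through its slope and its velocity
\[
S=S[u]=(D-\sigma)u,\qquad V=V[u]=2\sum_{l,m}(\min(l,m)-\sigma)\widehat u_l\ol{\widehat u_m}e^{i(l-m)x}=2\Re(\ol uS)-\Lambda|u|^2 .
\]
High frequencies of intensity $\rho$ act on $u$ through
\[
\mathcal T_\rho u=2\sum_{k,p>0}(\min(k,p)-\sigma)\widehat\rho_{p-k}\widehat u_ke^{ipx}=\Pp\big[D(\rho u)+\rho Du-u\Lambda\rho-2\sigma\rho u\big].
\]

\begin{definition}
A subsolution is a smooth quintuple $(u,\rho,R,n,J)$, with $\rho,n,J$ real and $J$ of mean zero in $x$, such that
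\begin{align}
&\partial_tu=\partial_x\big(\Cs[u]+\mathcal T_\rho u+(D-\sigma)\Pp R\big),\label{S1}\\
&\partial_tn-\partial_xJ=2\Im(R\ol S).\label{S2}
\end{align}
\end{definition}

One should think of $n$ and $J$ as the density and the flux of the mass stored at high frequencies. For real $V,\varrho$ and complex $S$, let
\begin{equation}\label{G}
\mathcal G(w,\varrho)=Vw+\ol Sw^2+2S(|w|^2+\varrho)+|w|^2Dw+D(\varrho w)+\varrho Dw-w\Lambda(|w|^2+\varrho).
\end{equation}
If $w=D\psi$, then
\begin{multline}\label{massid}
2\Im\big[\ol w\,(D_t\psi-\mathcal G(w,\varrho))\big]=-\partial_t\Re(\ol\psi w)\\
+\partial_x\Big[\Re(\ol\psi D_t\psi)+\tfrac12|w|^4+2\varrho|w|^2\Big]+2\Im\big[\ol S(|w|^2+2\varrho)w\big].
\end{multline}
Indeed, $2\Im(\ol wD_t\psi)=\partial_x\Re(\ol\psi D_t\psi)-\partial_t\Re(\ol\psi w)$ and $2\Im(\ol wDw)=-\partial_x|w|^2$, while real multiples of $w$ do not contribute.

\subsection{Adding a high-frequency wave}

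\begin{lemma}\label{lem:add}
Let $d\ge1$ and let $(u,\rho,R,n,J)$ be a subsolution with spectrum in $[-d,d]$. Let $\psi$ be smooth with spectrum in $[6d,\infty)$, and let $g$ be smooth and real with spectrum in $\{|k|\ge6d\}$. Set $w=D\psi$ and
\begin{align*}
u'&=u+w,\qquad \rho'=\rho+g-|w|^2,\qquad Y=(|w|^2+2\rho')w,\qquad G=\Pp\big[\mathcal G(w,\rho')-2S\rho-\sigma Y\big],\\
R'&=R-\Pi_5Y+(D-\sigma)^{-1}(1-\Pi_5)(D_t\psi-G),\qquad n'=\Pi_3\big(n-\Re(\ol\psi w)\big),\\
J'&=\Pi_3\Big(J-\Re(\ol\psi D_t\psi+2R'\ol w)-\tfrac12|w|^4-2\rho'|w|^2\Big)-2\partial_x^{-1}(1-\Pi_3)\Im(R'\ol{S'})-\text{mean},
\end{align*}
where $S'=S[u']$. Then $(u',\rho',R',n',J')$ is a subsolution, and $V[u']=V+4\Re(\ol Sw)+V[w]$. If $\psi=g=0$, the subsolution is unchanged.
\end{lemma}

\begin{proof}
The last two assertions follow from the definitions.

\step{Step 1: the equation \eqref{S1}.}
Expand \eqref{cubic}, using that the frequencies of $w$ exceed twice those of $u$:
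\[
\Cs[u+w]=\Cs[u]+Vw+\ol Sw^2+\mathcal T_{|w|^2}u+\Cs[w].
\]
Since $\mathcal T_gu=2\Pp(Sg)$, this gives $\Cs[u']+\mathcal T_{\rho'}u'=\Cs[u]+\mathcal T_\rho u+G$, with
\[
G=Vw+\ol Sw^2+2\Pp(Sg)+\Cs[w]+\mathcal T_{\rho'}w .
\]
Only the last two terms contain frequencies $p<5d$, and for those the minimum in the symbol is $p$. Hence $\Pi_5G=(D-\sigma)\Pp\Pi_5Y$, and
\begin{equation}\label{RR}
(D-\sigma)\Pp(R'-R)=D_t\psi-G .
\end{equation}
As $\partial_tw=\partial_xD_t\psi$, this proves \eqref{S1}.

\step{Step 2: the equation \eqref{S2}.}
Its image by $1-\Pi_3$ is taken care of by the last term of $J'$. For the remaining part, write
\[
\Im(R'\ol{S'})=\Im(R'\ol S)+\Im\big(\ol w(D-\sigma)R'\big)+\partial_x\Re(R'\ol w).
\]
Since $R'-R+Y$ has no frequency in $[-4d,4d]$, we have $\Pi_3(R'\ol S)=\Pi_3((R-Y)\ol S)$. Next, $\Pi_3(\ol wf)$ only depends on the frequencies of $f$ above $3d$. By \eqref{RR}, and since $\ol wY$ is real,
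\[
\Pi_3\Im\big(\ol w(D-\sigma)R'\big)=\Pi_3\Im\big[\ol w(D_t\psi-\mathcal G(w,\rho'))\big].
\]
We now use \eqref{massid} and $2\Im(R\ol S)=\partial_tn-\partial_xJ$. The two terms $\Im(Y\ol S)$ cancel, and we obtain $2\Im(R'\ol{S'})=\partial_tn'-\partial_xJ'$.
\end{proof}

\section{Conservation laws and weak-strong uniqueness}\label{sec:rigid}

\begin{proposition}\label{prop:cons}
\begin{itemize}
\item[(i)] A weak solution in $L^\infty\EW$ conserves the mass.
\item[(ii)] A weak solution in $L^\infty C^\beta$, $\beta>\frac12$, conserves the momentum.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u^N$ be the $N$-th partial sum of the Fourier series of $u$. Then
\[
\tfrac d{dt}\mathcal M(u^N)=-2\Im\Q(u,u,u,u^N),\qquad \tfrac d{dt}\mathcal P(u^N)=-2\Re\Q(u,u,u,\partial_xu^N).
\]
By \eqref{Q}, both right-hand sides vanish if $u$ is replaced by $u^N$. Since $u^N\to u$ boundedly in $\EW$, dominated convergence gives (i).

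If each $f_i$ has frequencies of size $N_i$, then \eqref{Q} and the theorem of M.~Riesz give
\[
|\Q(f_1,f_2,f_3,\partial_xf_4)|\lesssim(\min N_i)(\max N_i)\prod\|f_i\|_{L^4}.
\]
The form vanishes unless the two largest $N_i$ are comparable, so it is bounded on $(B^{1/2}_{4,1})^4$. As $C^\beta\subset B^{1/2}_{4,1}$, the same argument gives (ii).
\end{proof}

The next proof is the classical relative entropy argument; see for instance \cite{BDS}.

\begin{theorem}\label{thm:ws}
Let $v\in C([0,T],H^s)$, $s>\frac52$, and $u\in L^\infty([0,T],\EW)$ be solutions with the same data. If $\mathcal P(u(t))\le\mathcal P(u(0))$ for all $t$, then $u=v$. This applies in particular if $u\in L^\infty C^\beta$ with $\beta>\frac12$.
\end{theorem}

\begin{proof}
Let $w=u-v$. Since $\mathcal P(v)$ is constant,
\begin{align*}
\frac d{dt}\Re\int u\ol v&=-\Re\big[\Q(u,u,u,\partial_xv)+\Q(v,v,v,\partial_xw)\big]\\
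&=-\Re\big[2\Q(v,w,w,\partial_xv)+\Q(w,w,v,\partial_xv)+\Q(w,w,w,\partial_xv)\big].
\end{align*}
The terms of degree $0$ and $1$ in $w$ have dropped out, being the value and the differential at $v$ of the null function $f\mapsto\Re\Q(f,f,f,\partial_xf)$. By \eqref{cubic}, the first two remaining terms are $\lesssim\|Dv\|_A^2\|w\|_{L^2}^2$. By \eqref{L3}, the third is $\lesssim\|D^2v\|_A\|w\|_{L^3}^3$.

The Fefferman--Stein inequality for the sharp maximal function gives $\|w\|_{L^3}^3\lesssim\|w\|_{BMO}\|w\|_{L^2}^2$, and $\EW\subset BMO$. Using the hypothesis on $\mathcal P(u)$, we find $\|w(t)\|_{L^2}^2\lesssim\int_0^t\|w\|_{L^2}^2$, so that $w=0$.
\end{proof}

\section{Global weak solutions}\label{sec:global}

From now on, we fix $\frac14<\beta<\frac12$.

\subsection{From subsolutions to solutions}
The following statement is proved in Section \ref{sec:iter}. In it, $\lambda(t)$ and $\delta(t)$ are the frequency and the squared amplitude of the first wave added at time $t$.

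\begin{proposition}\label{prop:main}
There exist $\kappa>0$, $M\in\mathbb N$ and smooth positive periodic functions $B_1,B_2$, depending only on $\beta$, with the following property. Let $\lambda\ge\kappa^{-1}$ and $\delta>0$ be smooth on $(0,1)$, with $\lambda\to\infty$ at both ends and
\begin{equation}\label{H1}
|\partial_t^i\log\lambda|+|\partial_t^i\log\delta|\le\kappa(\lambda^2\delta)^i,\qquad1\le i\le M.
\end{equation}
Let $(v,\rho,R,n,J)$ be a subsolution on $(0,1)$ with spectrum in $[-\kappa\lambda,\kappa\lambda]$, such that
\begin{equation}\label{H2}
\rho=\delta B_1(\log\lambda),\qquad n=\delta\lambda^{-1}B_2(\log\lambda),
\end{equation}
and such that, for $\partial=\partial_t^i\partial_x^j$ with $i+j\le M$,
\begin{equation}\label{H3}
\frac{|\partial V[v]|}{\lambda\delta}+\frac{|\partial S[v]|}{\lambda\delta^{1/2}}+\frac{|\partial R|}{\delta^{3/2}}+\frac{|\partial J|}{\delta^2}\le\kappa(\lambda^2\delta)^i\lambda^j .
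\end{equation}
Then there is a continuous weak solution $u=v+w$ on $(0,1)$, where $w$ has spectrum in $[2\kappa\lambda,\infty)$ and
\begin{equation}\label{west}
\|w\|_{L^\infty}\le C_\beta\,\delta^{1/2},\qquad\|w\|_{C^\beta}\le C_\beta\,\delta^{1/2}\lambda^\beta,\qquad\mathcal P(w)=2\pi\rho .
\end{equation}
\end{proposition}

\subsection{Joining two states of the same mass}

\begin{theorem}\label{thm:join}
Let $T>0$ and $u_0,u_T\in H^{-\frac12}$ with $\mathcal M(u_0)=\mathcal M(u_T)$. There is a weak solution
\[
u\in C([0,T],H^{-\frac12})\cap L^3([0,T],L^\infty)\cap L^\infty_{\rm loc}((0,T),C^\beta)
\]
with $u(0)=u_0$ and $u(T)=u_T$. If $u_0$ (resp.\ $u_T$) belongs to $H^s$ for some $s>\frac32$, then $u$ can be taken bounded in $C^\beta$ up to $t=0$ (resp.\ $t=T$).
\end{theorem}

\begin{proof}
\underline{Step 1: reduction to the choice of a curve.}
We may assume $\mathcal M_0=\mathcal M(u_0)>0$ and, by scaling, $T=1$. Set
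\[
\tau=t(1-t),\qquad\gamma=\frac2{1-2\beta}>4,\qquad\lambda=(\mu/\tau)^\gamma,\qquad N=(\mu/\tau)^{\gamma-1}.
\]
There are two large constants: first $\delta_*$, then $\mu$. Below, $C$ is independent of both, once $\mu$ is large in terms of $\delta_*$. The constants in $\lesssim$ may depend on $\delta_*$ but not on $\mu$.

The function $\delta$ will satisfy $\tau^{\gamma-2}\lesssim\delta\lesssim\tau^{-1}$ and $|\partial_t^i\log\delta|\lesssim\tau^{-i}$ for $i\geq1$. Consequently
\begin{equation}\label{Ndelta}
N\delta\gtrsim\mu/\tau ,
\end{equation}
and \eqref{H1} holds for large $\mu$. Define $\rho,n$ by \eqref{H2}; then $n$ and $\partial_tn$ tend to zero uniformly as $\mu\to\infty$.

Given a smooth curve $v^0$ of non-zero trigonometric polynomials of degree at most $4N$, set
\begin{gather*}
v=\varkappa v^0,\qquad\varkappa=\Big(\frac{\mathcal M_0-2\pi n}{\mathcal M(v^0)}\Big)^{1/2},\\
R=(D-\sigma)^{-1}\big(\partial_x^{-1}\partial_tv-\Cs[v]\big)-2\rho v,\qquad J=\partial_x^{-1}\big(\partial_tn-2\Im(R\ol S)\big).
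\end{gather*}
Then \eqref{S1} holds. It implies $2\Im\int R\ol S=-\frac d{dt}\mathcal M(v)=2\pi\partial_tn$, so $J$ is well defined and we have a subsolution. Moreover
\begin{equation}\label{wiener}
\|R\|_A\le2\|D^{-2}\partial_tv\|_A+\|v\|_A^3+2\rho\|v\|_A,\quad\|J\|_A\le2\|R\|_A\|Dv\|_A,\quad\|V\|_A\le2\|Dv\|_A^2 .
\end{equation}
In this proof, $f=O(g)$ means that $\|\partial_t^if\|_A\lesssim_ig\,(N^2\delta)^i$ for all $i\ge0$. Since $N/\lambda\le1/\mu$, the hypotheses of Proposition \ref{prop:main} hold for large $\mu$ provided that
\begin{equation}\label{goal}
Dv=O(1+\delta^{1/2}),\quad R=O(\delta^{3/2}),\quad J=O(\delta^2),\quad\|R\|_A\le\tfrac\kappa4\delta^{3/2},\quad\|J\|_A\le\tfrac\kappa4\delta^2 .
\end{equation}
We construct $v^0$ and $\delta$ on $(0,\frac12]$, with $v^0=e^{2ix}$ and $\delta=\delta_*$ near $\frac12$. The other half is treated in the same way, backwards in time. We write $P_N=\varphi(D/N)$, where $\varphi$ is a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

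\step{Step 2: data in $H^{-\frac12}$.}
For small $t$, let
\[
N_0=t^{-1/10},\qquad v^0=P_{N_0}u_0,\qquad h^3=\frac1t\sum_k\frac{|\widehat{(u_0)}_k|^2}{k}\,\frac{kN_0}{k^2+N_0^2}.
\]
Then $h^3$ is integrable, $(tN_0)^{-1}\le Ch^3\le C^2t^{-1}$, and $|(t\partial_t)^ih|\lesssim h$. Continue $v^0$ to $e^{2ix}$ through non-zero trigonometric polynomials of bounded degree, continue $h$ to $1$ through positive values, and set $\delta=\delta_*h^2$. For small $t$, the Cauchy--Schwarz inequality gives
\[
\|Dv^0\|_A\le CN_0^2\le Ch,\qquad\|D^{-2}v^0\|_A\le C,\qquad\|D^{-2}\partial_tv^0\|_A\le C(tN_0)^{-1}\le Ch^3,
\]
and we also have $|\frac d{dt}\mathcal M(v^0)|\le Ch^3$. Hence $\|Dv\|_A\le Ch$ and $\|D^{-2}\partial_tv\|_A\le Ch^3$ on $(0,\frac12]$, and each further time derivative costs $t^{-1}\lesssim N^2\delta$. By \eqref{wiener}, $\|R\|_A\le C\delta_*h^3$ and $\|J\|_A\le C\delta_*h^4$. This proves \eqref{goal} if $\delta_*$ is large.

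\step{Step 3: data in $H^s$, $s>\frac32$.}
Here we want $\delta\to0$ as $t\to0$, so $v^0$ must almost solve the equation. Consider
\[
\partial_t\tilde v=\partial_x\big(P_N\Cs[P_N\tilde v]+2\rho(D-\sigma)\tilde v\big),\qquad\tilde v(0)=u_0 .
\]
This flow conserves the mass. It also satisfies the estimate $\frac d{dt}\|\tilde v\|_{H^s}^2\le C\|\tilde v\|_{H^s}^4$ of \cite[Section 3]{CDG}. Indeed, the linear term is skew-adjoint, and the cubic term is handled by symmetrization and the inequality
\[
|p^{2s+1}+m^{2s+1}-k^{2s+1}-l^{2s+1}|\min(l,m)\le Ck^sp^s\,lm\qquad(k+l=m+p,\ l\le k,\ m\le p).
\]
Starting from $u_0$ at a time $t_0>0$ and letting $t_0\to0$, we obtain a solution on $[0,t_1]$, continuous in $H^{-\frac12}$, with $\|D\tilde v\|_A\le C$. The time $t_1<\frac14$ depends only on $u_0$. We choose $\delta\le\delta_*$ equal to $\tau^{\gamma-2}$ near $0$ and to $\delta_*$ on $[\frac{t_1}2,\frac12]$.

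On $(0,\frac{t_1}2]$, set $v^0=P_{2N}\tilde v$. We use two elementary bounds for $k+l=m+p$:
\[
p\min(k,l,m,p)\le2klm,\qquad\frac{\min(k,l,m,p)}{p}\le\frac{2klm}{N^2}\quad\text{if }\max(k,l,m,p)\ge N .
\]
The first, together with \eqref{Ndelta} and induction on the number of time derivatives, gives $Dv^0=O(1)$. The second gives
\[
(D-\sigma)^{-1}\big(P_N\Cs[P_Nv^0]-\Cs[v^0]+\partial_x^{-1}(\partial_tP_{2N})\tilde v\big)=O(N^{-2}).
\]
The moduli of the modes $k\ge2N$ of $\tilde v$ do not vary, so $\varkappa-1$ and $\partial_t\varkappa$ are $O\big(\tau^{-1}(N^{-3}+\delta/\lambda)\big)$. By \eqref{Ndelta}, $R$ and $J$ are therefore $O(\delta^2/\mu)$, which proves \eqref{goal} on this interval.

On $[\frac{t_1}2,t_1]$, we pass from $P_{2N}\tilde v$ to $\sqrt k\,e^{ikx}$ by a convex combination with smooth coefficients. For a large fixed $k$, these two functions are almost orthogonal in $H^{-\frac12}$, so $\mathcal M(v^0)\ge1/C$. We then continue to $e^{2ix}$ along a fixed path. On $[\frac{t_1}2,\frac12]$, both $Dv$ and $D^{-1}\partial_tv$ are $O(1)$, with $\|Dv\|_A\le C$ and $\|D^{-1}\partial_tv\|_A\le C\delta_*$. By \eqref{wiener}, $\|R\|_A+\|J\|_A\le C\delta_*$, and \eqref{goal} holds if $\delta_*$ is large.

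\step{Step 4: conclusion.}
Let $u=v+w$ be given by Proposition \ref{prop:main}. Then $\|u\|_{L^\infty}\lesssim1+\delta^{1/2}\in L^3(0,1)$. As $t\to0$, we have $v\to u_0$ in $H^{-\frac12}$ and $\mathcal M(w)\lesssim\delta/\lambda\to0$; the same holds at $t=1$. By \eqref{L3}, $u$ is a weak solution on $[0,1]$. In the case of Step 3, $\delta^{1/2}\lambda^\beta$ is constant near $0$ because $2\beta\gamma=\gamma-2$, so $u$ is bounded in $C^\beta$ there.
\end{proof}

\subsection{The Cauchy problem}

\begin{theorem}\label{thm:global}
Let $u_0\neq0$ be a distribution.
\begin{itemize}
\item[(i)] If $u_0\in H^{-\frac12}$, there are infinitely many global weak solutions $u\in C([0,\infty),H^{-\frac12})$ with data $u_0$ which belong to $L^\infty([t,\infty),C^\beta)$ for all $t>0$.
\item[(ii)] If $u_0\notin H^{-\frac12}$, no weak solution with data $u_0$ belongs to $L^\infty_{\rm loc}((0,T),\EW)$, for any $T>0$.
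\item[(iii)] If $u_0\in H^s$, $s>\frac32$, there are infinitely many global weak solutions with data $u_0$ in $L^\infty([0,\infty),C^\beta)\subset L^\infty([0,\infty),\EW)$.
\end{itemize}
\end{theorem}

\begin{proof}
For each $k\ge2$, Theorem \ref{thm:join} joins $u_0$ in time $1$ to the wave $ce^{ikx}$, $c>0$, of the same mass. We continue with the exact solution $ce^{i(kx+k(k-\sigma)c^2(t-1))}$. This proves (i) and (iii). Assertion (ii) follows from Proposition \ref{prop:cons} and Fatou's lemma.
\end{proof}

The solutions of \cite[Theorem 4.2]{CDG} are limits, in $L^2$ and locally uniformly in time, of Galerkin approximations which conserve $\mathcal M$, $\mathcal P$ and $\mathcal E_\sigma$. By lower semi-continuity, they satisfy
\begin{equation}\label{adm}
\mathcal M(u(t))=\mathcal M(u_0),\qquad\mathcal P(u(t))=\mathcal P(u_0),\qquad\mathcal E_\sigma(u(t))\le\mathcal E_\sigma(u_0)\qquad\text{for all }t\ge0 .
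\end{equation}
These conditions do not single out one solution.

\begin{theorem}\label{thm:adm}
There exists $u_0\in C^\beta$ with two distinct global weak solutions in $L^\infty\EW$ satisfying \eqref{adm}.
\end{theorem}

\begin{proof}
In Step 1 of the proof of Theorem \ref{thm:join}, multiply $\lambda$ by a fixed smooth function $f\ge1$ on $[0,1]$ with $f(\frac14)=1$. Take
\[
\delta=\delta_*/B_1(\log\lambda),\qquad v=\sqrt{1-6n}\,e^{2ix}+\sqrt{1+6n}\,e^{3ix}.
\]
Then $\rho=\delta_*$, $\mathcal P(v)$ and $\mathcal M(v)+2\pi n$ are constant, and \eqref{goal} follows from \eqref{wiener}. Proposition \ref{prop:main} gives a solution $u$ on $(0,1)$ with constant mass and momentum.

By \eqref{west} and the localization of the spectrum of $w$, we have $\mathcal E_\sigma(u(t))\sim\lambda(t)\delta_*^2$ for large $\mu$, with constants depending only on $\beta$. If $f(\frac12)$ is large, then $\mathcal E_\sigma(u(\frac14))<\mathcal E_\sigma(u(\frac12))$. The energy is continuous on $(0,1)$ and tends to infinity at $0$. So there is $t_0<\frac14$ such that its maximum over $[t_0,\frac12]$ is reached at $t_0$.

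Take $u(t_0)$ as data. Follow $u$ either until time $\frac14$ or until time $\frac12$, and then continue with a solution of \cite{CDG}. Both solutions satisfy \eqref{adm}, and their energies differ at time $\frac12$.
\end{proof}

\section{Quasi-periodic waves}\label{sec:qp}

We fix $\eta=\frac{1-2\beta}5<\frac1{10}$ and an integer $K\ge4/\eta$.

\subsection{Profiles}
A profile is a trigonometric polynomial in $\theta=(\theta_0,\dots,\theta_8)$, and $\langle\cdot\rangle$ is the mean in $\theta$. We denote by $e_0,\dots,e_8$ the basis of $\mathbb Z^9$, and $|\nu|=\sum|\nu_j|$. Given wave numbers $\xi=(1,\xi_1,\dots,\xi_8)$ and frequencies $\omega\in\mathbb R^9$, we replace $D,D_t,\Lambda,\Pp$ by
\[
\sD=-i\xi\cdot\partial_\theta,\qquad\sD_t=-i\omega\cdot\partial_\theta,\qquad|\sD|,\qquad\mathsf P=\mathbf 1_{\sD>0}.
\]
Let $V,b,c\in\mathbb R$ and $S\in\mathbb C$. We always take $\omega_0=1+2b+c$. For a profile $\Psi=\mathsf P\Psi$ and a real profile $r$ of mean zero, set $W=\sD\Psi$, $\varrho=b+r$ and
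\begin{equation}\label{Z}
\begin{gathered}
\Z=\sD_t\Psi-c\,\sD^2W-\mathsf P\mathcal G(W,\varrho),\qquad\mathsf Y=\langle(|W|^2+2\varrho)W\rangle,\\
F_1=\langle|W|^2\rangle,\quad F_2=\Re\langle\ol\Psi W\rangle,\quad F_3=\Re\big\langle\ol\Psi\sD_t\Psi+\tfrac12|W|^4+2\varrho|W|^2+2c\ol W\sD W\big\rangle .
\end{gathered}
\end{equation}
The quantities $b,c,r$ will represent the waves added at later steps. The coefficients of $\Psi,W,\Z$ are indexed relative to the plane wave: $W=e^{i\theta_0}\sum W_\nu e^{i\nu\cdot\theta}$.

\subsection{Linearization at the plane wave}
If $V=S=r=0$, then $W=e^{i\theta_0}$ solves $\Z=0$. Take also $b=c=0$ and linearize in $W$ and $r=\sum r_\nu e^{i\nu\cdot\theta}$. By \eqref{cubic}, the linearization splits into blocks, as in \cite{Cacchio}. With $k=\nu\cdot\xi$ and $\varpi=\nu\cdot\omega$, they are
\begin{equation}\label{blocks}
\begin{aligned}
\Z_0&=-2\Re W_0,\\
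\Z_\nu&=\frac{\varpi-1-2k}{1+k}W_\nu-2r_\nu&&\text{if }k\ge1,\\
\begin{pmatrix}\Z_\nu\\ \ol{\Z_{-\nu}}\end{pmatrix}&=\mathsf M(k,\varpi)\begin{pmatrix}W_\nu\\ \ol{W_{-\nu}}\end{pmatrix}-2r_\nu\begin{pmatrix}1\\1-k\end{pmatrix}&&\text{if }0<k<1,
\end{aligned}
\end{equation}
where
\[
\mathsf M(k,\varpi)=\begin{pmatrix}\frac{1+\varpi}{1+k}-2&k-1\\k-1&\frac{1-\varpi}{1-k}-2(1-k)\end{pmatrix}.
\]
We have $\det\mathsf M=-\mathcal D/(1-k^2)$, with
\begin{align*}
\mathcal D(k,\varpi)&=(\varpi-1-2k)\big(\varpi-1+2(1-k)^2\big)+(1-k)^3(1+k)\\
&=(\varpi-3k+k^2)^2-k^2\Delta(k)^2,\qquad\qquad\Delta(k)=\sqrt{3-4k+2k^2}.
\end{align*}
We select the root $\Omega(k)=3k-k^2+k\Delta(k)$, which is analytic on $\mathbb R$. The kernel of $\mathsf M(k,\Omega(k))$ is spanned by $\sv=(\sv_+,\sv_-)=(1-k^2,\ \Omega-1-2k)$. For $0<k<1$, one checks that
\begin{equation}\label{signs}
\begin{gathered}
2k<\Omega<1+2k,\qquad\sv\cdot(1,1-k)=(1-k)(\Omega-k)>0,\\
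\mathsf n:=\sv\cdot\partial_\varpi\mathsf M\,\sv=\frac{\sv_+^2}{1+k}-\frac{\sv_-^2}{1-k}=-\frac{2k\Delta\sv_-}{1-k}>0 .
\end{gathered}
\end{equation}

Let $\xi_1,\dots,\xi_8\in(0,1)$ and $\omega_j=\Omega(\xi_j)$. We call $\xi$ \emph{non-resonant} if
\begin{itemize}
\item $\nu\cdot\xi\ne0$ for $0<|\nu|\le4K+4$;
\item for $r=0$, the block \eqref{blocks} is invertible whenever $|\nu|\le K$, $\nu\cdot\xi>0$ and $\nu\notin\{e_1,\dots,e_8\}$.
\end{itemize}

\begin{lemma}\label{lem:nonres}
The non-resonant $\xi$ contain a dense open subset of $(0,1)^8$.
\end{lemma}

\begin{proof}
We must avoid the zeros of finitely many analytic functions on $\mathbb R^8$, so it suffices to see that none of them vanishes identically. This is clear for $\nu\cdot\xi$. Since $\Omega$ is not affine, $\nu\cdot\omega-1-2\nu\cdot\xi\equiv0$ only for $\nu=-e_0$, which has $\nu\cdot\xi<0$.

Suppose that $\mathcal D(\nu\cdot\xi,\nu\cdot\omega)\equiv0$. Give some of the $\xi_j$ the common value $s$, set the others to $0$, and let $m$ be the sum of the corresponding $\nu_j$. As $s\to\infty$, the coefficient of $s^4$ gives $((\sqrt2-1)m+m^2)^2=2m^4$, so $m\in\{0,1\}$. Therefore $\nu=\nu_0e_0$ or $\nu=\nu_0e_0+e_j$. The condition $0<\nu\cdot\xi<1$ then forces $\nu=e_j$.
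\end{proof}

\subsection{Nonlinear waves}
Let $\xi^0$ be non-resonant, and let $\Gamma=\{\nu:|\nu|\le K,\ 1+\nu\cdot\xi^0>0\}$. For $a\in\mathbb R^8$, let $z^\nu=\ol S^{\nu_0}\prod_{j\geq1} a_j^{|\nu_j|}$, where $\ol S^{\nu_0}$ stands for $S^{|\nu_0|}$ if $\nu_0<0$.

\begin{lemma}\label{lem:frozen}
For $P=(a,\xi,V,S,b,c)$ near $P^0=(0,\xi^0,0,0,0,0)$, there exist frequencies $\omega_j(P)$ and a profile
\[
W^P=e^{i\theta_0}\sum_{\nu\in\Gamma}g_\nu z^\nu e^{i\nu\cdot\theta}
\]
such that, with $r=0$, we have $\Z_\nu=0$ for all $\nu\in\Gamma$. The $g_\nu$ and $\omega_j$ are real-valued analytic functions of $(a_1^2,\dots,a_8^2,|S|^2,\xi,V,b,c)$. We have $g_0=1$ if $a=V=S=0$. At $P^0$, we have $\omega_j=\Omega(\xi^0_j)$ and $g_{\pm e_j}=\sv_\pm(\xi_j^0)$ for $1\le j\le8$.
\end{lemma}

\begin{proof}
For real $g_\nu$, both $e^{-i\theta_0}W^P$ and $e^{-i\theta_0}\Z$ are polynomials with real coefficients in $\ol Se^{i\theta_0}$, $a_je^{i\theta_j}$ and their conjugates. Hence $\Z_\nu/z^\nu$ is a real-valued analytic function of $g$, $\omega$ and the variables in the statement. We fix $g_{e_j}=\sv_+(\xi^0_j)$ for $j\ge1$, and solve $\Z_\nu/z^\nu=0$ for the other $g_\nu$ and the $\omega_j$.

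At $P^0$, this system is triangular with respect to $|\nu|$. For $\nu=0$, it reads $g_0=g_0^3$, with the simple root $1$. For $\nu=\pm e_j$, it reads $\mathsf M(\xi_j^0,\omega_j)(\sv_+,g_{-e_j})^T=0$. The Jacobian in $(g_{-e_j},\omega_j)$ at $(\sv_-,\Omega)$ is invertible, because the second column of $\mathsf M$ spans $\sv^\perp$ and $\mathsf n\ne0$. The other diagonal blocks are invertible by non-resonance. The implicit function theorem concludes.
\end{proof}

For the profile $W^P$, we have $\mathsf Y=SF_4$, and $F(P)=(F_1,\dots,F_4)\in\mathbb R^4$ is analytic in the same variables. If $a=V=S=0$, the equation $\nu=e_0$ reads $(\omega_0-2-4b-4c)g_{e_0}=1$, so that $F$ equals
\[
F^0=\Big(1,\ 1,\ \tfrac32+4b+3c,\ -\frac1{1+2b+3c}\Big).
\]
By Lemma \ref{lem:indep}, $\partial F/\partial(a_j^2)=\mathbf c(\xi_j^0)$ at $P^0$, where $\mathbf c$ is a meromorphic function with linearly independent components.

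We can now fix $\xi^0$. Choose $k_1,\dots,k_4\in(0,1)$ such that the $\mathbf c(k_j)$ form a basis of $\mathbb R^4$, and let $y=\sum\mathbf c(k_j)$. By Lemma \ref{lem:nonres}, there is a rational non-resonant $\xi^0$ with $\xi^0_j$ and $\xi^0_{j+4}$ as close to $k_j$ as we wish. Then $(\mathbf c(\xi^0_j))_{1\le j\le4}$ and $(\mathbf c(\xi_j^0))_{5\le j\le8}$ are bases, and their dual bases $(l_j)$ satisfy $l_j(y)>0$.

\section{Modulated waves}\label{sec:mod}

We now let the parameters vary slowly, as in Whitham's theory \cite{Whitham}. Let $L$ be large and
\[
\es=L^{-\eta},\qquad\ell=L^{-1+2\eta}\le\es^2 .
\]
Functions of $(t,x)\in\mathbb R^2$ are periodic in $x$, with a common period. No constant depends on $L$ or on this period. For a weight $g=g(t)$, we write
\[
f=\OO(g)\qquad\text{if}\qquad|\partial_t^i\partial_x^jf|\le C_{ij}\,g\,\ell^i(\es\ell)^j\quad\text{for all }i,j\ge0 .
\]
The coefficients of profiles, as well as $V$ and $S$, now depend on $(t,x)$. Given the phases $\vartheta_0=x+\omega_0t$ and $\vartheta_j=\xi_j^0x+\Omega(\xi_j^0)t+\phi_j(t,x)$, we interpret \eqref{Z} with
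\[
\sD=-i(\partial_x+\partial_x\vartheta\cdot\partial_\theta),\qquad\sD_t=-i(\partial_t+\partial_t\vartheta\cdot\partial_\theta).
\]
The projector $\mathsf P$ keeps the harmonics $e^{i\nu\cdot\theta}$ with $\nu\cdot\xi^0>0$. The operator $\Lambda$ acts as $\operatorname{sgn}(\nu\cdot\xi^0)\sD$ on the harmonic $\nu\ne0$, and as $|\partial_x|$ on the mean; it preserves real profiles. The proof of \eqref{massid} therefore applies, and gives
\begin{equation}\label{massprofile}
2\Im\langle\ol W\Z\rangle=-\partial_tF_2+\partial_xF_3+2\Im(\ol S\,\mathsf Y).
\end{equation}

\begin{proposition}\label{prop:mod}
Let $b,c$ be constants with $|b|,|c|\le\es^2$. Let $0<\epsilon(t)\le\es$ satisfy $\epsilon=\OO(\epsilon)$. Let
\[
V,S,E_1,E_2,E_3=\OO(\es\epsilon^2),\qquad E_4=\OO(\ell\epsilon^2),
\]
with $V,E_1,E_2,E_3$ real. If $L$ is large, there exist real $\phi_j$ with $\nabla_{t,x}\phi_j=\OO(\es)$, a profile $\Psi=e^{i\theta_0}+\OO(\epsilon)$ with indices in $\Gamma$, and a real profile $r=\OO(\epsilon\ell)$ of degree at most $2$ and mean zero, such that, up to errors $\OO(L^{-3})$,
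\begin{gather*}
\Z_\nu=0\quad(\nu\ne0),\qquad\Re\Z_0=0,\\
F_i=F_i^0+\epsilon^2y_i+E_i\quad(i=1,2,3),\qquad\mathsf Y=(F_4^0+\epsilon^2y_4)S+E_4 .
\end{gather*}
The lower bound on $L$, and each constant in the conclusion, depend on finitely many of the constants in the hypotheses.
\end{proposition}

\begin{proof}
\underline{Step 1: the ansatz.}
We alternate two families of waves in time, as in \cite{Isett}. Let $\chi$ be smooth and $2$-periodic, vanishing near the odd integers, with $\chi(s)^2+\chi(s-1)^2=1$. Set $\chi_j(t)=\chi(\ell t)$ for $1\le j\le4$ and $\chi_j(t)=\chi(\ell t-1)$ for $5\le j\le8$. Let $\mathcal I_jf=\tilde\chi_j\int_{t_j}^tf$, where $t_j$ is the center of the nearest window of $\chi_j$, and $\tilde\chi_j$ is a slightly wider cutoff. Thus $\partial_t\mathcal I_jf=f$ near $\operatorname{supp}\chi_j$.

Let $o(\nu)=1$ if $\nu$ is one of $\pm e_j$, $e_0+e_j$ with $1\le j\le8$, and $o(\nu)=2$ otherwise. The unknown is a function $X=(\mathbf p,\zeta,U,\varsigma)$ of $(t,x)$, where
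\[
\mathbf p\in\mathbb R^4,\qquad\zeta\in\mathbb R^8,\qquad\varsigma\in\mathbb C^9,\qquad U\in\mathbb C^\Gamma\text{ with }U_0\in\mathbb R\text{ and }U_{e_1}=\dots=U_{e_8}=0 .
\]
We set
\begin{gather*}
\alpha_j=\chi_j\sqrt{l_j(y)},\qquad a_j=\epsilon\chi_j\sqrt{l_j(y+\es\mathbf p)},\qquad\phi_j=\es\mathcal I_j\zeta_j,\qquad P=(a,\partial_x\vartheta,V,S,b,c),\\
\Psi_\nu=\frac{W^P_\nu+\ell\epsilon^{o(\nu)}U_\nu}{1+\nu\cdot\partial_x\vartheta},\qquad r=2\ell\epsilon\Re\sum_{j=1}^8(\varsigma_j+\varsigma_0\alpha_je^{i\theta_0})e^{i\theta_j}.
\end{gather*}
Note that $\sum a_j^2\mathbf c(\xi^0_j)=\epsilon^2(y+\es\mathbf p)$. Until Step 4, we replace $\partial_t\vartheta$ by $\omega(P)$ in $\sD_t$. We consider the system
\begin{align}
&\zeta_j-\es^{-1}\big(\omega_j(P)-\Omega(\xi_j^0)\big)=0,\label{sys1}\\
&\es^{-1}\epsilon^{-2}\big[(F_1-E_1,F_2-E_2,F_3-E_3,F_4(P))-F^0-\epsilon^2y\big]=0,\label{sys2}\\
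&\ell^{-1}\epsilon^{-o(\nu)}\Z_\nu=0\quad(\nu\in\Gamma),\qquad\ell^{-1}\epsilon^{-2}\big(\mathsf Y-SF_4(P)-E_4\big)=0,\label{sys3}
\end{align}
where only the real part is kept for $\nu=0$. There are as many real equations as real unknowns.

\step{Step 2: the form of the system.}
Call \emph{fixed} a function which is $\OO(1)$ and independent of $X$. Call \emph{tame} an expression obtained from $X$ and fixed functions by finitely many sums, products, compositions with smooth functions independent of $L$, and applications of
\[
\ell^{-1}\partial_t,\qquad(\es\ell)^{-1}\partial_x,\qquad(\es\ell)^{-1}|\partial_x|,\qquad\ell\,\mathcal I_j .
\]
These operators preserve $\OO(1)$; for the third, use $\||\partial_x|f\|_{L^\infty}^2\lesssim\|f\|_{L^\infty}\|\partial_x^2f\|_{L^\infty}$. So a tame $\mathcal N$ maps $\OO(1)$ to $\OO(1)$, and on such functions $X-X'=\OO(\es^k)$ implies $\mathcal N(X)-\mathcal N(X')=\OO(\es^k)$. We claim that the system takes the form
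\begin{equation}\label{form}
\mathcal AX=f+\es\mathcal N(X),\qquad\mathcal AX=\big(\mathbf p,\zeta,\mathcal A'(\alpha)(U,\varsigma)\big),
\end{equation}
with $f$ fixed, $\mathcal N$ tame, and $\mathcal A'(\alpha)$ a real matrix which is polynomial in $\alpha$.

By Lemma \ref{lem:frozen} and Taylor's formula, $\partial_x\phi_j$ and $\omega_j(P)-\Omega(\xi^0_j)$ are of the form $\es^2\,\text{tame}$. This settles \eqref{sys1}. Similarly,
\begin{gather*}
a_j=\epsilon(\alpha_j+\es\,\text{tame}),\qquad(\Psi-e^{i\theta_0})_\nu=\epsilon^{o(\nu)}(\text{fixed}+\es\,\text{tame}),\\
F(P)=F^0+\epsilon^2(y+\es\mathbf p)+V\partial_VF(P^0)+\epsilon^2\es^2\,\text{tame}.
\end{gather*}
Expand $\Z_\nu$, $F_i$ and $\mathsf Y$ in powers of $V$, $S$, $r$ and $\Psi-e^{i\theta_0}$. Every non-constant term carries a factor $\epsilon$. It carries $\epsilon^2$, unless it is linear in $r$ or in a coefficient with $o=1$. Such linear terms only occur in the $\Z_\nu$ with $o(\nu)=1$, since $-e_0-e_j\notin\Gamma$.

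The terms which contain neither $U$, nor $\varsigma$, nor a derivative of a coefficient add up to the values of Section \ref{sec:qp}, namely $0$, $F_i(P)$ and $SF_4(P)$. All other terms carry an additional factor $\ell$. As $\ell\le\es^2$, this settles \eqref{sys2}.

In \eqref{sys3}, the terms with a derivative of a coefficient, and $E_4$, contribute $\text{fixed}+\es\,\text{tame}$. The remaining terms contribute $\mathcal A'(\alpha)(U,\varsigma)+\es\,\text{tame}$. Here $\mathcal A'(\alpha)$ consists of the linearization of $(\Z,\mathsf Y)$ at the plane wave and, in the equations of weight $\epsilon^2$, of the terms bilinear in the sidebands $\alpha_j\sv_\pm$ and in the unknowns of weight $\epsilon$. This proves \eqref{form}.

\step{Step 3: $\mathcal A'(\alpha)$ is invertible.}
Let $(U,\varsigma)$ be in its kernel. In the terms of index $j$, we write $k,\Omega,\sv$ for $\xi_j^0,\Omega(\xi_j^0),\sv(\xi_j^0)$. The equations $\nu=\pm e_j$ read
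\[
\mathsf M(k,\Omega)(0,\ol{U_{-e_j}})^T=2\varsigma_j(1,1-k)^T .
\]
Taking the product with $\sv$ and using \eqref{signs}, we find $\varsigma_j=0$, and then $U_{-e_j}=0$. By \eqref{cubic}, the equations $\nu=e_0+e_j$ and $\nu=e_0$, and the conjugate of the equation for $\mathsf Y$, now read
\begin{align*}
&\tfrac{\Omega-2-2k}{2+k}\,U_{e_0+e_j}=2\varsigma_0\alpha_j,\\
&U_{e_0}+2\sum_j\alpha_j\big[\sv_+U_{e_0+e_j}+(1-k)\sv_-(U_{e_0+e_j}+\varsigma_0\alpha_j)\big]=0,\\
&U_{e_0}+2\sum_j\alpha_j\sv_+(U_{e_0+e_j}+\varsigma_0\alpha_j)=0 .
\end{align*}
Subtracting the last two and using the first, we obtain
\[
0=\varsigma_0\sum_j\alpha_j^2\Big[\sv_+-(1-k)\sv_-\frac{\Omega+2}{\Omega-2-2k}\Big]=\varsigma_0\sum_j\alpha_j^2\,\frac{(1-k)(\Omega-k)(\Omega-2k)}{2+2k-\Omega}.
\]
The fractions are positive by \eqref{signs}, so $\varsigma_0=0$. All the unknowns of weight $\epsilon$ therefore vanish, and the others vanish by \eqref{blocks} and non-resonance. Since $\alpha$ ranges over a compact set of non-zero vectors, $\mathcal A^{-1}=\OO(1)$.

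\step{Step 4: approximate solution.}
Following K\"all\'en \cite{Kallen}, we iterate finitely many times, so that the loss of derivatives is harmless. Let $X^0=0$ and $X^{m+1}=\mathcal A^{-1}(f+\es\mathcal N(X^m))$. For large $L$, the first $K+2$ iterates are well defined, and $X^{m+1}-X^m=\OO(\es^m)$. Thus $X=X^{K+1}$ solves the system up to $\OO(\es^{K+1})$, and $\es^{K}\le L^{-4}$.

Outside $\operatorname{supp}\chi_j$, the profiles $\Psi$ and $r$ do not depend on $\theta_j$. This follows by induction on $m$: there $a_j=\alpha_j=0$, so \eqref{sys3} and $\mathcal A'$ commute with translations in $\theta_j$. On $\operatorname{supp}\chi_j$, \eqref{sys1} gives $\partial_t\vartheta_j=\omega_j(P)+\OO(\es^{K+1})$. So we can restore the true operator $\sD_t$, with an error $\OO(\es^{K+1})$.

\step{Step 5: the indices outside $\Gamma$.}
Those with $|\nu|\le K$ are removed by $\mathsf P$. For the others, we show by induction on $m\le K$ that $\Psi_\nu=\OO(\es^{\min(|\nu|,m)})$. This is clear for $m=1$. We count $\ol S$ and $S$ as factors of index $\pm e_0$. Then these factors, and the coefficients of $r$, are $\OO(\es^{|\text{index}|})$.

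Assume the bound for $m$, and let $\nu\in\Gamma$ with $|\nu|\ge m+1$. In $\Z_{\pm\nu}$, a term with at least two factors of non-zero index is $\OO(\es^{m+1})$, and so is a term linear in $r$. The remaining terms are linear in $\Psi_{\pm\nu}$, and they reduce to the invertible block \eqref{blocks} up to $\OO(\es^{m+1})$. Hence $\Psi_\nu=\OO(\es^{m+1})$.

Thus $\Psi_\nu=\OO(\es^{|\nu|})$, and consequently $\Z_\nu=\OO(\es^{K+1})$ for $|\nu|>K$.
\end{proof}

\section{The iteration}\label{sec:iter}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\underline{Step 1: parameters.}
Fix $d>0$ with $|\nu\cdot\xi^0|\ge7d$ for $0<|\nu|\le4K+4$. We choose successively $M>K$ large, an integer $L$ large with $L\xi^0\in\mathbb Z^9$, and $\kappa$ small. The constants $C$ depend neither on $L$ and $\kappa$, nor on the level $q$ introduced below. For large $L$, the equations
\begin{equation}\label{bc}
L^{2\beta}b=b+1+\es^2y_1,\qquad L^{1+2\beta}b'=b'+1+\es^2y_2,\qquad L^{1+2\beta}c=c+F_4^0(b,c)+\es^2y_4
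\end{equation}
have a solution with $|b|,|b'|,|c|\le CL^{-2\beta}\le\es^2$.

Take smooth monotone functions $H(s)$ and $\epsilon(s)$, with $H=0$ for $s\le0$, $H=1$ for $s\ge\frac13$, $\epsilon=L^{-3}$ for $s\le\frac23$, and $\epsilon=\es$ for $s\ge1$. For $q\in\mathbb Z$, let
\[
s_q(t)=q-\log_L\lambda(t),\qquad\delta_q=\delta L^{-2\beta s_q},\qquad I_q=\{t:s_q(t)\ge0\}.
\]
The sets $I_q$ are compact and exhaust $(0,1)$; they are empty if $L^q<\kappa^{-1}$. We define $B_1,B_2$ by requiring that \eqref{H2} read
\begin{equation}\label{B}
\rho=\sum_q\delta_qH(s_q)^2\big(1+\epsilon(s_q)^2y_1\big),\qquad n=\sum_q\delta_qL^{-q}H(s_q)^2\big(1+\epsilon(s_q)^2y_2\big).
\end{equation}
They are smooth, positive and periodic.

\step{Step 2: the inductive hypothesis.}
At level $q$, we add a wave of frequency about $L^q$, and we only modify the subsolution on $I_q$. We use the variables $L^qx$ and $\int L^{2q}\delta_q\dd t$, still denoted $x$ and $t$, and we measure functions in the following units.
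\begin{center}\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$u,w$&$\psi$&$\rho,g$&$R$&$n$&$J$&$V$&$S$\\\hline
$\delta_q^{1/2}$&$L^{-q}\delta_q^{1/2}$&$\delta_q$&$\delta_q^{3/2}$&$L^{-q}\delta_q$&$\delta_q^2$&$L^q\delta_q$&$L^q\delta_q^{1/2}$\\\hline
\end{tabular}\smallskip
\end{center}
In these variables, $f\simeq f'$ means that the derivatives of $f-f'$ of order at most $K$ are bounded by $CL^{-3}$. We abbreviate $H=H(s_q)$ and $\epsilon=\epsilon(s_q)$.

By \eqref{H1}, the derivatives of order $1$ to $M$ of $H$, $\epsilon$ and $\log\delta_q$ on $I_q$ tend to zero with $\kappa$, uniformly in $q$; so does $L^{-q}$. The rescaling changes \eqref{S2} and the formulas of Lemma \ref{lem:add} in two ways only. It replaces $\sigma$ by $\sigma L^{-q}$, and it adds multiples of $\partial_t\log\delta_q$ to $\partial_t$. These changes are $\simeq0$ for small $\kappa$.

For the subsolution obtained before level $q$, let
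\begin{gather*}
E_1=\rho-b-H^2(1+\epsilon^2y_1),\qquad E_2=n-b'-H^2(1+\epsilon^2y_2),\\
E_3=J,\qquad E_4=R-(c+F_4^0+\epsilon^2y_4)S .
\end{gather*}
The inductive hypothesis is that, on $I_q$, the subsolution has spectrum in $[-d,d]$ and
\begin{equation}\label{ind}
|\nabla_{t,x}^m(V,S,E_1,E_2,E_3)|\le L^{-m}\es\epsilon^2,\qquad|\nabla_{t,x}^mE_4|\le L^{-m}\ell\epsilon^2,\qquad0\le m\le K .
\end{equation}
On $I_q\setminus I_{q-1}$, the subsolution is still the original one. There $E_1=E_2=0$ by \eqref{bc} and \eqref{B}, and the hypothesis follows from \eqref{H3} if $\kappa$ is small. In particular, it holds at the first level.

\step{Step 3: the profile.}
Let $f$ be one of the six functions in \eqref{ind}. Extend $Hf$ by zero, and let $f^\flat$ be its mollification in $(t,x)$ at scale $(\es\ell)^{-1}=\es L$. We use a real, compactly supported kernel whose moments of order $1$ to $K$ vanish. Then $f^\flat\simeq Hf$ by Taylor's formula. Also $Hf\simeq f$ on $I_q$, because $\epsilon=L^{-3}$ where $H\ne1$.

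The functions $f^\flat$ satisfy the hypotheses of Proposition \ref{prop:mod}, which provides $\phi$, $\Psi$ and $r$. We only need a bounded number of derivatives in its conclusion, hence a bounded number of derivatives of $\epsilon$. This determines $M$.

By \eqref{S2}, $\partial_tE_2-\partial_xE_3\simeq2\Im(E_4\ol S)$ on $I_q$. Multiplying by $H$ and mollifying, we get the same relation for $E_2^\flat,E_3^\flat,E_4^\flat,S^\flat$. Then \eqref{massprofile} gives $\Im\langle\ol W\Z\rangle\simeq0$. But $\Im\langle\ol W\Z\rangle\simeq\Re W_0\,\Im\Z_0$ and $W_0=1+\OO(\epsilon)$. Hence the missing equation holds as well:
\[
\Z_\nu\simeq0\qquad\text{for all }\nu .
\]

\step{Step 4: the new subsolution.}
Redefine $\vartheta_0=x+\int(H^2+2b+c)\dd t$, which does not change $\nabla\vartheta_0$ where $H=1$, and set $\phi_0=0$. For a profile $\Phi=\sum\Phi^{(\nu)}e^{i\nu\cdot\theta}$ of degree at most $4K+4$, with coefficients $\OO(1)$, let
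\[
\Phi^\sharp=\sum_\nu\Pi_1\big(\Phi^{(\nu)}e^{i\nu\cdot\phi}\big)\,e^{i\nu\cdot(\vartheta-\phi)} .
\]
This function has period $2\pi L^q$, and its term of index $\nu$ has spectrum within distance $d$ of $\nu\cdot\xi^0$. Each $x$-derivative of $\Phi^{(\nu)}e^{i\nu\cdot\phi}$ gains a factor $\es$, so $\Phi^\sharp\simeq\Phi(t,x,\vartheta)$. Thus $\sharp$ is multiplicative up to $\simeq$.

By the choice of $d$, the map $\sharp$ turns $\sD$, $\Lambda$, $\mathsf P$ into $D$, $\Lambda$, $(1-\Pi_5)\Pp$. It turns $\langle\cdot\rangle$ into either of $\Pi_3$, $\Pi_5$, and it turns $\sD_t$ into $D_t$ where $H=1$.

We apply Lemma \ref{lem:add}, with $dL^q$ in place of $d$ in the original variables, to
\[
\psi=H\Psi^\sharp,\qquad g=H^2(|W|^2-F_1+r)^\sharp .
\]
We do so on a neighborhood of $I_q$. Nothing changes outside $I_q$, so we obtain a smooth subsolution on the whole time interval. We claim that, on $I_q$, it has spectrum in $[-C,C]$ and
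\begin{equation}\label{out}
\|(w,S',V[u'])\|_{C^K}\le C,\qquad\|\rho'-b\|_{C^K}\le C\es\ell,\qquad R'\simeq cS',\qquad n'\simeq b',\qquad J'\simeq0 .
\end{equation}
The statement on the spectrum is clear. On functions with spectrum in $[-C,C]$, the multipliers $D$, $\Lambda$, $\Pi_j$, $(1-\Pi_5)\Pp$, $(D-\sigma L^{-q})^{-1}(1-\Pi_5)$ and $\partial_x^{-1}(1-\Pi_3)$ are bounded in $L^\infty$, uniformly in the period. This gives the first bound, and it shows that these multipliers respect $\simeq$.

Suppose that $s_q\ge\frac12$, so that $H=1$. By Proposition \ref{prop:mod} and Step 3,
\begin{gather*}
\rho'\simeq\rho-F_1+r^\sharp\simeq b+r^\sharp,\qquad n'\simeq n-F_2\simeq b',\qquad\Pi_5Y\simeq\mathsf Y\simeq R-cS,\\
(1-\Pi_5)(D_t\psi-G)\simeq(\Z+c\,\sD^2W)^\sharp\simeq cD^2w .
\end{gather*}
Hence $R'\simeq cS+cDw\simeq cS'$. It follows that $\Im(R'\ol{S'})\simeq0$ and $\Pi_3\Re(R'\ol w)\simeq c\Re\langle\ol W\sD W\rangle$. Up to functions of $t$ alone, we thus have $J'\simeq J-F_3\simeq0$. Since $J'$ has mean zero, $J'\simeq0$.

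Suppose that $0\le s_q\le\frac12$, so that $\epsilon=L^{-3}$. Then $V,S,R,J,g\simeq0$, while $\rho\simeq b+H^2$, $n\simeq b'+H^2$ and $w\simeq\psi\simeq He^{i\vartheta_0}$. Therefore $\rho'\simeq b$, $n'\simeq b'$ and $\Pi_5Y\simeq0$. The choice of $\vartheta_0$ gives $(1-\Pi_5)(D_t\psi-G)\simeq cw$, so that $R'\simeq cS'$ and $J'\simeq0$. This proves \eqref{out}.

\step{Step 5: closing the induction.}
On $I_q$, we have $s_{q+1}\ge1$, so $H=1$ and $\epsilon=\es$ at level $q+1$. In the variables of that level, each derivative gains a factor at least $L^{-1}$, and the spectrum lies in $[-C/L,C/L]\subset[-d,d]$. By \eqref{bc} and \eqref{out}, the functions $V,S,E_1,E_2,E_3,E_4$ have respective sizes
\[
CL^{2\beta-1}=C\es^5,\quad CL^{\beta-1},\quad CL^{2\beta}\es\ell=C\es^4,\quad CL^{2\beta-2},\quad CL^{4\beta-3},\quad CL^{3\beta-3}.
\]
For large $L$, the first five add up to less than $\es^3$, and the last is less than $L^{-1}=\ell\es^2$. This is where $\beta<\frac12$ is used. Together with Step 2, this proves \eqref{ind} at level $q+1$.

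\step{Step 6: passing to the limit.}
In the original variables, the wave $w_q$ added at level $q$ vanishes unless $L^q\ge\lambda$. It has spectrum in $[6dL^q,CL^q]$, and $|w_q|\le C\delta^{1/2}(\lambda/L^q)^\beta$. So $w=\sum w_q$ converges locally uniformly, has the announced spectrum, and satisfies the first two bounds in \eqref{west}.

By \eqref{out}, the functions $\rho'$ and $R'$ obtained at level $q$ tend to zero locally uniformly as $q\to\infty$. The $p$-th Fourier coefficient of $\mathcal T_{\rho'}u'$ is at most $Cp\|\rho'\|_{L^2}\|u'\|_{L^2}$. Using this and \eqref{L3}, we can pass to the limit in \eqref{S1}, and $v+w$ is a weak solution. Finally, the $w_q$ have disjoint spectra, and $\int\rho=\int\rho'+\mathcal P(w_q)$ at each level. This gives the last identity in \eqref{west}.
\end{proof}

\appendix

\section{Computations}\label{app}

\begin{lemma}\label{lem:indep}
There is a function $\mathbf c=(\mathbf c_1,\dots,\mathbf c_4)$, meromorphic near $\mathbb R$ and with linearly independent components, such that $\partial F/\partial(a_j^2)=\mathbf c(\xi_j^0)$ at $P^0$, for every non-resonant $\xi^0$.
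\end{lemma}

\begin{proof}
Take $V=b=c=0$, $S$ real, and a single non-zero amplitude $a=a_j$. Write $k=\xi_j^0$, and label the coefficients of $W^P$ by their wave number. They are real, and $W_{[1\pm k]}=a\sv_\pm+\dots$

\step{Step 1: the first three components.}
Let $S=0$. By \eqref{cubic}, the equation $\Z_0=0$ gives
\[
W_{[1]}^2=1-2\mathsf ha^2+O(a^4),\qquad\mathsf h=\sv_+^2+(1-k)\sv_-(\sv_++\sv_-).
\]
Inserting this in \eqref{Z}, we find
\begin{gather*}
\mathbf c_1=-2\mathsf h+\sv_+^2+\sv_-^2,\qquad\mathbf c_2=-2\mathsf h+\frac{\sv_+^2}{1+k}+\frac{\sv_-^2}{1-k},\\
\mathbf c_3=-4\mathsf h+\frac{1+\Omega}{(1+k)^2}\sv_+^2+\frac{1-\Omega}{(1-k)^2}\sv_-^2+2\sv_+^2+2\sv_-(\sv_++\sv_-).
\end{gather*}
The relations $\sv\cdot\mathsf M\sv=0$ and $\sv\cdot(\partial_k\mathsf M+\Omega'\partial_\varpi\mathsf M)\sv=0$ read
\[
2\mathsf h=\frac{1+\Omega}{1+k}\sv_+^2+\frac{1-\Omega}{1-k}\sv_-^2,\qquad
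\Omega'\mathsf n=\frac{1+\Omega}{(1+k)^2}\sv_+^2-\frac{1-\Omega}{(1-k)^2}\sv_-^2-2\sv_-(\sv_++\sv_-).
\]
They give
\[
(\mathbf c_1,\mathbf c_2,\mathbf c_3)=\mathsf n\,(k-\Omega,\ -\Omega,\ -k\Omega').
\]
These three functions are linearly independent, since
\[
\Omega=(3+\sqrt3)k-\big(1+\tfrac2{\sqrt3}\big)k^2+\tfrac{\sqrt3}9k^3+O(k^4).
\]

\step{Step 2: the fourth component.}
At first order in $S$, write
\[
W_{[2]}=S(-1+a^2x_2+\dots),\qquad W_{[2\pm k]}=S(ax_\pm+\dots),\qquad W_{[k]}=S(ax_0+\dots).
\]
Expanding $\mathsf Y=\langle W^2\ol W\rangle$ gives
\[
\mathbf c_4=x_2+2\mathsf h+2\big[\sv_+x_++\sv_-x_-+(\sv_++\sv_-)x_0-\sv_+\sv_-\big].
\]
By \eqref{cubic}, the equations of wave numbers $2+k$, $(2-k,k)$ and $2$ are
\begin{align*}
&\frac{\Omega-2-2k}{2+k}\,x_+=-2(1-k)\sv_-,\qquad
\mathsf M(1-k,1-\Omega)\begin{pmatrix}x_-\\x_0\end{pmatrix}=2\begin{pmatrix}k\sv_--\sv_+\\(1-k)\sv_++\sv_-\end{pmatrix},\\
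&-\tfrac12x_2=(x_++x_-)\big(\sv_++(1-k)\sv_-\big)+k\sv_+x_0+\mathsf h+\sv_+\sv_--(1+k)\sv_+^2-(1-k)\sv_-^2 .
\end{align*}
The total coefficient of $x_+$ in $\mathbf c_4$ is $-2(1-k)\sv_-$. Therefore
\[
\mathbf c_4=\frac{4(2+k)(1-k)^2\sv_-^2}{\Omega-2-2k}+\frac{\text{polynomial in }(k,\Omega)}{\mathcal D(1-k,1-\Omega)}.
\]
We continue these formulas along the real axis. Since $\Omega(2)=2+2\sqrt3<6$ and $\Omega(3)=9>8$, there is $k_*\in(2,3)$ with $\Omega(k_*)=2+2k_*$. At this point, $\sv_-=1$ and
\[
\mathcal D(1-k_*,1-\Omega(k_*))=8(1+k_*-k_*^2)+k_*^3(2-k_*)<0 .
\]
So $\mathbf c_4$ has a pole at $k_*$, whereas $\mathbf c_1,\mathbf c_2,\mathbf c_3$ are regular there. The four functions are therefore linearly independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J.~Biello and J.~K. Hunter. Nonlinear Hamiltonian waves with constant frequency and surface waves on vorticity discontinuities. \emph{Comm. Pure Appl. Math.}, 63:303--336, 2010.

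\bibitem{BDS} Y.~Brenier, C.~De~Lellis, and L.~Sz\'ekelyhidi, Jr. Weak-strong uniqueness for measure-valued solutions. \emph{Comm. Math. Phys.}, 305:351--361, 2011.

\bibitem{Cacchio} Y.~Cacchi\`o. Local bifurcations from single-mode traveling waves in the filamentation equation. arXiv:2609.23145.

\bibitem{Christ} M.~Christ. Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation. arXiv:math/0503366.

\bibitem{CDG} A.~Constantin, D.~Dritschel, and P.~Germain. On the onset of filamentation on two-dimensional vorticity interfaces. \emph{Nonlinearity}, 38:085018, 2025. Numbering as in arXiv:2410.07807.

\bibitem{CET} P.~Constantin, W.~E, and E.~S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem{DS} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. Dissipative continuous Euler flows. \emph{Invent. Math.}, 193:377--407, 2013.

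\bibitem{Dritschel} D.~G. Dritschel. The repeated filamentation of two-dimensional vorticity interfaces. \emph{J. Fluid Mech.}, 194:511--547, 1988.

\bibitem{EPP} A.~Enciso, J.~Pe\~nafiel-Tom\'as, and D.~Peralta-Salas. H\"older continuous dissipative solutions of ideal MHD with nonzero helicity. arXiv:2507.23749.

\bibitem{FLS} D.~Faraco, S.~Lindberg, and L.~Sz\'ekelyhidi, Jr. Magnetic helicity, weak solutions and relaxation of ideal MHD. arXiv:2109.09106.

\bibitem{GS} M.~Giardi and L.~Sz\'ekelyhidi, Jr. $C^{1/5^-}$ convex integration solutions of ideal MHD. arXiv:2604.12091.

\bibitem{GMPR} N.~Gismondi, K.~Ma, M.~Pathak, and A.~F. Radu. Non-unique solutions to the periodic gKdV equation. arXiv:2606.06916.

\bibitem{Isett} P.~Isett. A proof of Onsager's conjecture. \emph{Ann. of Math.}, 188:871--963, 2018.

\bibitem{Kallen} A.~K\"all\'en. Isometric embedding of a smooth compact manifold with a metric of low regularity. \emph{Ark. Mat.}, 16:29--50, 1978.

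\bibitem{Peng} Q.~Peng. Sharp non-uniqueness of singular solutions to the one-dimensional periodic cubic nonlinear Schr\"odinger equation. arXiv:2608.07866.

\bibitem{Whitham} G.~B. Whitham. \emph{Linear and Nonlinear Waves}. Wiley, 1974.

\bibitem{Wiedemann} E.~Wiedemann. Existence of weak solutions for the incompressible Euler equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:727--730, 2011.

\end{thebibliography}

\end{document}
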